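% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification = \magstep 1
\pageheight{7 in}
\refstyle{A}

\topmatter
\title
Semistable 3-fold flips by vertical scaling
\endtitle
\endtopmatter
\document

{\bf 1 Introduction.} This note gives a short proof of Corti's theorem
[Co, 1.3], which reduces semistable 3-fold flips to special ones. The proof
is one run of the minimal model program, without boundary, on a semistable
reduction of the {\it base} of the flipping contraction. It needs no
classification of singularities in any dimension, no analytic
${\Bbb Q}$-factorialization and no control of divisor class groups.

The ground field is algebraically closed, of characteristic zero. Let
${\Cal O}$ be a discrete valuation ring over it, $t$ a parameter, and
$\Delta=\operatorname{Spec}{\Cal O}$. For a variety $X$ flat over $\Delta$,
write $X_0=\operatorname{div} t$ for the central fiber and $X_\eta$ for the
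generic fiber. A ${\Bbb Q}$-divisor supported on $X_0$ is {\it vertical}.
Morphisms are over $\Delta$.

\definition{1.1 Definition} A normal 3-fold $X$, flat and projective over
$\Delta$, is {\it semistable terminal} if $X$ is terminal, $X_0$ is reduced
and $(X,X_0)$ is dlt. A {\it semistable flipping contraction} is a small
birational morphism $\varphi:X\to U$ from such an $X$, obtained by
contracting an extremal ray $R\subset\overline{NE}(X/\Delta)$ with
$K_X\cdot R<0$. Its {\it flip} is a small projective birational morphism
$\varphi^+:X^+\to U$, with $X^+$ normal and $K_{X^+}$ a $\varphi^+$-ample
${\Bbb Q}$-Cartier divisor.
\enddefinition

\definition{1.2 Definition} The contraction $\varphi$ is {\it special} if
some component of $X_0$ has nonzero intersection number with $R$.
\enddefinition

The main result is:

\proclaim{1.3 Theorem} Suppose that every special semistable flipping
contraction of a ${\Bbb Q}$-factorial 3-fold has a flip. Then every semistable
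3-fold flipping contraction has a flip.
\endproclaim

Here is the idea. After a base change, $U$ has a semistable resolution $Z$
obtained by blowing up inside the central fiber. So there is a vertical
divisor $A$ on $Z$ which is ample over $U$. Every ray of the $K_Z$-minimal
model program with scaling of $A$ is positive on $A$. Hence every flip of
this program is special.

Special flips are constructed in [Co] from complements and flops. To make the
existence proof complete, I include a direct construction, which plays no
part in the proof of 1.3:

\proclaim{1.4 Proposition} The hypothesis of 1.3 holds. Consequently, all
semistable 3-fold flips exist.
\endproclaim

The existence of semistable 3-fold flips goes back to Tsunoda, Kawamata and
Shokurov [Ts], [Ka], [Sh2]; see also [Pr]. It is contained in the general
theorems of [Mo] and [BCHM]. None of these results is used here. The closest
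earlier arguments are the following.

{\bf 1.5} Corti's proof uses Shokurov's method of adding and subtracting a
boundary ([Sh1], [FA, Ch. 18]); for a textbook account, see [KM, \S 7.4].
One chooses a divisor $H$ on $U$ whose components generate Weil divisors
modulo ${\Bbb Q}$-Cartier divisors. This property has to survive base change,
and [Co] arranges that by means of the analytic classification of semistable
terminal singularities and a preliminary reduction to moderate
singularities. A first minimal model program, for $K+H$, involves a further
kind of log flip, across which terminality has to be checked. A second
program removes $H$ by scaling. Lemma 3.1 below is the counterpart of this
second program, and the steps involving $H$ that precede it are eliminated.
In positive and mixed characteristic, [HW1] and [TY] reduce semistable flips
to a class of log flips which is larger than the class 1.2.

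{\bf 1.6} The idea of scaling by a relatively ample exceptional divisor is
taken from Koll\'ar [Ko, Theorem 2], who shows that it leads only to flips
with a positive and a negative exceptional divisor. That theorem assumes
that the log canonical class is numerically equivalent, over the base, to an
exceptional divisor. This fails for $K_Z$ over the base of a flipping
contraction. What I add is the observation that the same choice of scaling,
made on a semistable reduction of $U$, proves 1.3. The proof of 1.4 is a
variant of the lifting argument of Hacon and Witaszek [HW2, 1.3 and 3.1],
followed by the old device of realizing a flip as the graph of a pencil
(compare [FA, Ch. 20]).

\S 2 lists the general facts that are used. Theorem 1.3 is proved in
\S\S 3--4, and 1.4 in \S 5.

\bigskip
{\bf 2 Various standard facts.} The terminology for singularities is that of
[KM]. The pairs called log terminal in [Co] are the dlt pairs, by [Sz]; see
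[KM, 2.44]. The statements in [KM] and [KMM] cover the case where ${\Cal O}$
is the local ring of a point on a curve. For a general ${\Cal O}$, the
resolution, vanishing, cone and base point free theorems on which they rest
are in [Hi], [Mu] and [LM].

{\bf 2.1 Canonical algebras.} For a projective morphism $p:Y\to U$ with $Y$
normal, put
$${\Cal R}(Y/U)=\bigoplus_{m\geq 0}p_\ast{\Cal O}_Y(mK_Y).$$
This ${\Cal O}_U$-algebra is finitely generated if $K_Y$ is $p$-semiample. Two
varieties with canonical singularities which are projective over $U$ and
birational over $U$ have the same algebra, as one sees on a common
resolution. A flipping contraction $X\to U$ has a flip if and only if
${\Cal R}(X/U)$ is finitely generated [KM, 6.4]. In particular, existence of
the flip is local on $U$.

{\bf 2.2 Cone, contraction and base point free theorems} [KM, 3.24, 3.25].
Let $Y$ be ${\Bbb Q}$-factorial and klt, and let $p:Y\to U$ be a projective
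birational morphism, with $U$ quasi-projective over $\Delta$.

2.2.1 There are finitely many extremal rays $R_i$ with $K_Y\cdot R_i<0$. Each
is spanned by a curve, and
$$\overline{NE}(Y/U)=\overline{NE}(Y/U)_{K_Y\geq 0}+\sum R_i.$$
(For finiteness, note that $p$ is a blow up, so there is $E\geq 0$ with $-E$
$p$-ample. Apply the cone theorem to the klt pair $(Y,\varepsilon E)$ and the
$p$-ample divisor $-\varepsilon E$, for small $\varepsilon>0$.)

2.2.2 Each $R_i$ has a contraction $\psi:Y\to V$, with $V$ projective over
$U$. If $L$ is a ${\Bbb Q}$-divisor with $L\cdot R_i=0$, then
$L\sim_{\Bbb Q}\psi^\ast M$ for a ${\Bbb Q}$-Cartier divisor $M$ on $V$.

2.2.3 If $L$ is a ${\Bbb Q}$-divisor such that $L$ and $L-K_Y$ are $p$-nef,
then $L$ is $p$-semiample.

{\bf 2.3 Steps of the program.} Divisorial contractions and flips of
$K$-negative extremal rays preserve the class of ${\Bbb Q}$-factorial
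semistable terminal 3-folds. Indeed, they extract no divisor, and they are
steps for both $K_X$ and $K_X+X_0$ because $X_0\sim 0$; so
[KM, 3.36, 3.37, 3.42--3.44] apply. There is no infinite sequence of such
steps: a divisorial contraction lowers the Picard number, and terminal 3-fold
flips terminate by Shokurov's count of discrepancies [KM, 6.17].

{\bf 2.4 Semistable reduction} [KKMS, Ch. II and Ch. IV, \S 3]. Let $U$ be a
variety, flat and projective over $\Delta$, with $U_\eta$ smooth. For a
suitable $d$, put ${\Cal O}'={\Cal O}[u]/(u^d-t)$,
$\Delta'=\operatorname{Spec}{\Cal O}'$ and $U'=U\times_\Delta\Delta'$. Then
there is a projective morphism $p:Z\to U'$, an isomorphism on generic fibers,
such that:

2.4.1 $Z$ is nonsingular and $Z_0=\operatorname{div} u$ is a reduced simple
normal crossing divisor,

2.4.2 some vertical divisor on $Z$ is $p$-ample.

Property 2.4.2 is often left out of the statement, so I recall why it holds.
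The construction starts with a resolution $W\to U$ by blow ups in the central
fiber, after which $W_0$ has simple normal crossing support. Thus $W$ has a
vertical divisor $A_1$ ample over $U$. The normalization $W'$ of
$W\times_\Delta\Delta'$ has quotient singularities, so it is
${\Bbb Q}$-factorial. The projective toroidal resolution $Z\to W'$ therefore
has a relatively ample exceptional divisor $A_2$ [KM, 2.62], which is
vertical. Add to $A_2$ a large multiple of the pull back of $A_1$.

\bigskip
{\bf 3 The main lemma.} In this section and the next, the hypothesis of 1.3
is in force.

\proclaim{3.1 Lemma} Let $p:Z\to U$ be a birational morphism of 3-folds
projective over $\Delta$, with $Z$ ${\Bbb Q}$-factorial and semistable
terminal. Assume that $K_Z+A$ is $p$-nef for some vertical
${\Bbb Q}$-divisor $A$. Then ${\Cal R}(Z/U)$ is finitely generated.
\endproclaim

\demo{Proof} If $K_Z$ is $p$-nef, it is $p$-semiample by 2.2.3, and we are
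done. Otherwise, let $R_1,\dots,R_n$ be the rays of 2.2.1. We have
$A\cdot R_i\geq -K_Z\cdot R_i>0$, so
$$\lambda=\max_i\ \frac{-K_Z\cdot R_i}{A\cdot R_i}$$
is a rational number in $(0,1]$. Let $R$ be a ray attaining the maximum. The
divisor
$$L=K_Z+\lambda A=(1-\lambda)K_Z+\lambda(K_Z+A)$$
is nonnegative on every $R_i$ and on $\overline{NE}(Z/U)_{K_Z\geq 0}$. So $L$
is $p$-nef, and $L\cdot R=0$.

Since $\overline{NE}(Z/U)$ is a face of $\overline{NE}(Z/\Delta)$, the ray $R$
is also extremal over $\Delta$. Its contraction $\psi:Z\to V$ is birational,
because $p$ is. If $\psi$ is divisorial, put $Z^+=V$. If $\psi$ is small,
{\it it is special, because $A$ is vertical and $A\cdot R>0$}; let $Z^+$ be
its flip.

By 2.2.2, $L\sim_{\Bbb Q}\psi^\ast M$, and $M$ is nef over $U$ since $L$ is.
Let $A^+$ be the push forward of $A$ to $Z^+$. In both cases $Z^+\to V$
contracts no divisor, so $K_{Z^+}+\lambda A^+$ is ${\Bbb Q}$-linearly
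equivalent to the pull back of $M$, and is nef over $U$. By 2.3, $Z^+\to U$
satisfies the assumptions of the lemma, with the vertical divisor
$\lambda A^+$. By 2.1, ${\Cal R}(Z^+/U)={\Cal R}(Z/U)$. Replace $Z$ by $Z^+$
and repeat. By 2.3, we reach the nef case after finitely many steps. \qed
\enddemo

\bigskip
{\bf 4 Proof of 1.3.} Let $\varphi:X\to U$ be a semistable flipping
contraction. The surface $X_\eta$ is terminal, hence smooth, and
$U_\eta=X_\eta$ because $\varphi$ is small. Apply 2.4 to $U$, obtaining
$p:Z\to U'$. Put $X'=X\times_\Delta\Delta'$, with projection $\pi:X'\to X$.
We prove finite generation for $Z$, then for $X'$, then for $X$.

{\bf A} By 2.4.1, $Z$ is ${\Bbb Q}$-factorial and semistable terminal over
$\Delta'$. If $A$ is a large multiple of the divisor in 2.4.2, then $K_Z+A$ is
$p$-ample. By 3.1, ${\Cal R}(Z/U')$ is finitely generated.

{\bf B} I claim that $X'$ has canonical singularities. As $X_0$ is reduced,
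$X'$ is integral by Eisenstein's criterion. It is normal, because its generic
fiber is smooth and $X'_0\cong X_0$ is a reduced Cartier divisor. The
ramification formula reads
$$K_{X'}+X'_0=\pi^\ast(K_X+X_0).$$
Log canonicity is preserved by such finite pull backs [KM, 5.20], so
$(X',X'_0)$ is log canonical. For a divisor $E$ over $X'$ with center in
$X'_0$, the discrepancy is therefore
$$a(E,X')=a(E,X',X'_0)+\operatorname{ord}_E u\geq -1+1=0.$$
Away from $X'_0$ the variety $X'$ is smooth, and the claim follows. By 2.1,
${\Cal R}(X'/U')={\Cal R}(Z/U')$, and this is finitely generated by A.

{\bf C} The divisors $X_0$ and $X'_0$ are principal, so
$K_{X'}\sim\pi^\ast K_X$. Since ${\Cal O}'$ is a finite free ${\Cal O}$-module,
flat base change gives
$${\Cal R}(X'/U')\cong{\Cal R}(X/U)\otimes_{\Cal O}{\Cal O}'.$$
Over an affine open subset of $U$, choose finitely many generators
$\sum_j r_{ij}\otimes u^j$ of this algebra. By faithful flatness, the $r_{ij}$
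generate ${\Cal R}(X/U)$ there. By 2.1, $\varphi$ has a flip. \qed

\definition{4.1 Remark} It matters that 2.4 is applied to $U$. If $\varphi$ is
not special, no vertical divisor on $X$ is $\varphi$-ample, and a semistable
resolution of $X'$ need not have a vertical divisor ample over $U'$. Our $Z$
is not required to dominate $X'$. Note also that $X$ was not assumed to be
${\Bbb Q}$-factorial.
\enddefinition

\bigskip
{\bf 5 Special semistable flips.} It remains to prove 1.4. Let
$\varphi:X\to U$ be special, with $X$ ${\Bbb Q}$-factorial. Since
$X_0\cdot R=0$, some component $S$ of $X_0$ has $S\cdot R<0$. Put
$T=X_0-S\sim -S$. By 2.2.2,
$$K_X\sim_{\Bbb Q}cS+\varphi^\ast M$$
for a rational number $c>0$ and a ${\Bbb Q}$-Cartier divisor $M$ on $U$.

By 2.1 we may replace $U$ by an affine neighborhood of a point $o$, so that
the exceptional locus is the connected curve $C=\varphi^{-1}(o)\subset S$.
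Then $-K_X$ and $T$ are ample. For $0<\varepsilon\leq 1$, the dlt pair
$(X,S+(1-\varepsilon)T)$ has just one boundary component with coefficient 1.
So it is plt, and $S$ is normal [KM, 2.39, 5.51]. As $X$ is smooth in
codimension 2, we have $K_S=(K_X+S)|_S$. The surface $S$ is klt by adjunction
[KM, 5.50], hence ${\Bbb Q}$-factorial [KM, 4.11], and $-K_S$ is ample.

\proclaim{5.1 Lemma} Let $j\geq 0$ be an integer, and $g\neq 0$ a regular
function on $S$ with $\operatorname{div} g\geq jT|_S$. Then $g$ extends to a
regular function $h$ on $X$ with $\operatorname{div} h\geq jT$.
\endproclaim

\demo{Proof of 1.4 using 5.1} The intersection matrix on $S$ of the
components $C_i$ of $C$ is negative definite. So there is a
${\Bbb Q}$-divisor $F$ supported on $C$ with $(T|_S+F)\cdot C_i=0$ for all
$i$, and $F\geq 0$ because all $F\cdot C_i<0$ [KM, 3.40, 3.41]. By 2.2.3 for
$S\to\varphi(S)$, the divisor $T|_S+F$ is semiample. As it has degree zero on
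$C$, a multiple has a section with no zeros on $C$. After shrinking $U$, we
get
$$mT|_S+mF=\operatorname{div} g$$
for an integer $m>0$ and a regular function $g$ on $S$.

By 5.1, $g$ extends to a function $h$ with $\operatorname{div} h=mT+G$ and
$G\geq 0$. Then $G|_S=mF$, so $G$ meets $S$ only in $C$. The function
$w=h/t^m$ has divisor $G-mS$. It therefore defines a morphism
$$w:U\setminus\{o\}=X\setminus C\to{\Bbb P}^1,\qquad w^\ast(\infty)=mS.$$
Let $X^+$ be the normalization of the closure of its graph in
$U\times{\Bbb P}^1$. The projection $\varphi^+:X^+\to U$ is an isomorphism
away from $o$, and its fiber over $o$ has dimension at most 1. So $\varphi^+$
is small. The pull back of $\infty$ to $X^+$ is Cartier and $\varphi^+$-ample.
By smallness it equals $mS^+$, where $S^+$ is the birational transform of
$S$. Hence $K_{X^+}\sim_{\Bbb Q}cS^++(\varphi^+)^\ast M$ is
${\Bbb Q}$-Cartier and $\varphi^+$-ample, and $\varphi^+$ is the flip. \qed
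\enddemo

\demo{Proof of 5.1} We use induction on $j$. Since $X$ is klt, $U$ is affine
and $-S-K_X$ is ample, Kawamata--Viehweg vanishing [KMM, 1-2-5] gives
$H^1(X,{\Cal O}_X(-S))=0$. This proves the case $j=0$.

Now let $\operatorname{div} g\geq(j+1)T|_S$. By induction, $g$ has an extension
$h_0$ with $\operatorname{div} h_0=jT+G$ and $G\geq 0$. As $g\neq 0$, the
divisor $G$ does not contain $S$, and
$$G|_S=\operatorname{div} g-jT|_S\geq T|_S.$$
Choose a rational number $0<\varepsilon<1$ with $\varepsilon G-K_X$ ample. Let
$\mu:Y\to X$ be a projective log resolution of $(X,X_0+G)$, and $\tilde S$ the
birational transform of $S$. Define $B$ and $D$ by
$$K_Y+\tilde S+B=\mu^\ast(K_X+X_0),\qquad
D=-\operatorname{div}_Y h_0-\lfloor B-\varepsilon\mu^\ast G\rfloor.$$
Then $\mu_\ast B=T$, and $\tilde S$ is a component of neither $B$ nor $D$.
The divisor $D$ has three properties.

5.1.1 {\it The restriction $H^0(Y,D)\to H^0(\tilde S,D|_{\tilde S})$ is onto.}
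Indeed,
$$D-\tilde S\sim K_Y+\lceil\mu^\ast(\varepsilon G-K_X-X_0)\rceil.$$
The divisor being rounded up is nef and big over $U$, and its fractional part
has simple normal crossing support. So $H^1(Y,D-\tilde S)=0$, again by
Kawamata--Viehweg vanishing [KMM, 1-2-3].

5.1.2 {\it The function $g$ belongs to $H^0(\tilde S,D|_{\tilde S})$.} All
coefficients of $B-\varepsilon\mu^\ast T$ are less than 1, because
$(X,S+(1-\varepsilon)T)$ is plt. By the normal crossing condition, rounding
commutes with restriction to $\tilde S$. Using $h_0|_S=g$ and
$G|_S\geq T|_S$, we get
$$\operatorname{div}_{\tilde S}g+D|_{\tilde S}
=-\lfloor(B-\varepsilon\mu^\ast G)|_{\tilde S}\rfloor
\geq-\lfloor(B-\varepsilon\mu^\ast T)|_{\tilde S}\rfloor\geq 0.$$

5.1.3 {\it Every nonzero $h\in H^0(Y,D)$ satisfies
$\operatorname{div}_X h\geq(j+1)T$.} Indeed,
$$\operatorname{div}_X h\geq-\mu_\ast D=jT+G+\lfloor T-\varepsilon G\rfloor
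=(j+1)T+\lfloor(1-\varepsilon)G\rfloor.$$

By 5.1.1 and 5.1.2, $g$ is the restriction of some $h\in H^0(Y,D)$. By 5.1.3,
$h$ is the required extension. \qed
\enddemo

\Refs
\widestnumber\key{KKMS}

\ref\key BCHM \by C. Birkar, P. Cascini, C. Hacon and J. McKernan
\paper Existence of minimal models for varieties of log general type
\jour J. Amer. Math. Soc. \vol 23 \yr 2010 \pages 405--468 \endref

\ref\key Co \by A. Corti \paper Semistable 3-fold flips
\paperinfo arXiv:alg-geom/9505035 \endref

\ref\key FA \by J. Koll\'ar et al.
\book Flips and abundance for algebraic threefolds
\bookinfo Ast\'erisque 211 \yr 1992 \endref

\ref\key Hi \by H. Hironaka
\paper Resolution of singularities of an algebraic variety over a field of
characteristic zero
\jour Ann. of Math. \vol 79 \yr 1964 \pages 109--326 \endref

\ref\key HW1 \by C. Hacon and J. Witaszek
\paper On the relative minimal model program for threefolds in low
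characteristics
\jour Peking Math. J. \vol 5 \yr 2022 \pages 365--382 \endref

\ref\key HW2 \by C. Hacon and J. Witaszek
\paper On the relative minimal model program for fourfolds in positive and
mixed characteristic
\paperinfo arXiv:2009.02631 \endref

\ref\key Ka \by Y. Kawamata
\paper Crepant blowing-up of 3-dimensional canonical singularities and its
application to degenerations of surfaces
\jour Ann. of Math. \vol 127 \yr 1988 \pages 93--163 \endref

\ref\key KKMS \by G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat
\book Toroidal embeddings I \bookinfo Lecture Notes in Math. 339
\publ Springer \yr 1973 \endref

\ref\key KM \by J. Koll\'ar and S. Mori
\book Birational geometry of algebraic varieties
\publ Cambridge Univ. Press \yr 1998 \endref

\ref\key KMM \by Y. Kawamata, K. Matsuda and K. Matsuki
\paper Introduction to the minimal model problem
\jour Adv. Stud. Pure Math. \vol 10 \yr 1987 \pages 283--360 \endref

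\ref\key Ko \by J. Koll\'ar
\paper Relative MMP without ${\Bbb Q}$-factoriality
\paperinfo arXiv:2012.05327 \endref

\ref\key LM \by S. Lyu and T. Murayama
\paper The relative minimal model program for excellent algebraic spaces and
analytic spaces in equal characteristic zero
\paperinfo arXiv:2209.08732 \endref

\ref\key Mo \by S. Mori
\paper Flip theorem and the existence of minimal models for 3-folds
\jour J. Amer. Math. Soc. \vol 1 \yr 1988 \pages 117--253 \endref

\ref\key Mu \by T. Murayama
\paper Relative vanishing theorems for ${\Bbb Q}$-schemes
\paperinfo arXiv:2101.10397 \endref

\ref\key Pr \by Yu. Prokhorov \paper On semistable Mori contractions
\paperinfo arXiv:math/0305190 \endref

\ref\key Sh1 \by V. V. Shokurov \paper 3-fold log flips
\jour Russian Acad. Sci. Izv. Math. \vol 40 \yr 1993 \pages 95--202 \endref

\ref\key Sh2 \by V. V. Shokurov \paper Semistable 3-fold flips
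\jour Russian Acad. Sci. Izv. Math. \vol 42 \yr 1994 \pages 371--425 \endref

\ref\key Sz \by E. Szab\'o \paper Divisorial log terminal singularities
\jour J. Math. Sci. Univ. Tokyo \vol 1 \yr 1994 \pages 631--639 \endref

\ref\key Ts \by S. Tsunoda \paper Degenerations of surfaces
\jour Adv. Stud. Pure Math. \vol 10 \yr 1987 \pages 755--764 \endref

\ref\key TY \by T. Takamatsu and S. Yoshikawa
\paper Minimal model program for semi-stable threefolds in mixed
characteristic
\paperinfo arXiv:2012.07324 \endref

\endRefs
\enddocument
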